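\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand\F{\mathbb{F}_q}
\newcommand\C{\mathcal{C}}
\newcommand\E{\mathop{\mathbb{E}}}
\newcommand\eps{\varepsilon}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title{Optimal Testing Results from a Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $t$-flat tester checks that a function over $\F^n$ has degree at most $d$ by reading it on a random affine subspace of dimension $t=\lceil\frac{d+1}{q-q/p}\rceil$, where $p$ is the characteristic. Kaufman and Minzer proved that a function at distance $\delta$ from degree $d$ is rejected with probability at least $q^{-O(1)}\min(1,q^t\delta)$. Their proof rests on global hypercontractivity in the affine Grassmann graph.

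We give a short elementary proof of their theorem, with the explicit bound $\min\left(\frac{1}{96q^2},\frac14q^t\delta\right)$. The proof applies equally to lifted affine invariant codes.

The only analytic tool is the second eigenvalue of a Cayley graph. It shows that a simple lower bound on the number of failing tests near a given failing test is almost always nearly tight. An algebraic lemma shows that near tightness can only be caused by an error at a single point.
\end{abstract}

\section{Introduction}
The Reed-Muller code consists of the truth tables of low degree polynomials over a finite field. Many of its uses in complexity theory depend on the fact that membership in it can be tested with few queries~\cite{AKKLR,KR,JPRZ}. A tester that reads $Q$ uniformly distributed points meets a given set of errors of density $\delta$ with probability at most $\min(1,Q\delta)$. It is called \emph{optimal} if it rejects every function at distance $\delta$ from the code with probability comparable to this bound.

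The natural tester for the Reed-Muller code is optimal~\cite{BKSSZ,HSS}, and Kaufman and Minzer~\cite{KM} showed that the factor lost is only polynomial in the field size. The purpose of this paper is to give a much simpler proof of their result. We keep their plan of correcting the function one point at a time, but find the point and its correct value without hypercontractivity.

\subsection{Local testability of Reed-Muller codes}
Let $q$ be a power of a prime $p$. A \emph{$k$-flat} is an affine subspace of dimension $k$.

\begin{definition}
For $f\colon\F^n\to\F$, let $\delta_d(f)$ be the least fraction of the values of $f$ that must be changed to obtain a function of degree at most $d$. For $k\leq n$, let $\eps_{k,d}(f)$ be the fraction of $k$-flats $A\subseteq\F^n$ with ${\sf deg}(f|_A)>d$. We say that these flats \emph{reject} $f$.
\end{definition}

The dimension of the test comes from the following exact characterization, due to Kaufman and Ron (see also~\cite{JPRZ} for prime fields). As in~\cite{KM}, we take it as known. It is the only result that we use without proof.

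\begin{thm}[\cite{KR}]\label{thm:KR}
Let $t=\lceil\frac{d+1}{q-q/p}\rceil$ and $n\geq t$. A function $f\colon\F^n\to\F$ has degree at most $d$ if and only if its restriction to every $t$-flat has degree at most $d$.
\end{thm}

A bound of the form $\eps_{t,d}(f)\geq c(q)\min(1,q^t\delta_d(f))$ was proved for $q=2$ by Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman~\cite{BKSSZ}, and for all $q$ by Haramaty, Shpilka and Sudan~\cite{HSS}. Both proofs use induction on $n$ and glue together polynomials defined on hyperplanes. For general $q$ the gluing relies on the density Hales-Jewett theorem, which makes $1/c(q)$ a tower-type function. The main theorem of~\cite{KM}, Theorem~1.3 there, is that one may take $c(q)=q^{-O(1)}$. We prove it in the following form.

\begin{thm}\label{thm:main}
Let $q$ be a power of a prime $p$, let $d\geq 0$, $t=\lceil\frac{d+1}{q-q/p}\rceil$ and $n\geq t$. Every $f\colon\F^n\to\F$ satisfies
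\[
\eps_{t,d}(f)\geq\min\left(\frac{1}{96q^2},\ \frac{q^t\delta_d(f)}{4}\right)\geq\frac{1}{96q^2}\min\left(1,q^t\delta_d(f)\right).
\]
\end{thm}

To our knowledge, all earlier proofs with $c(q)=q^{-O(1)}$ go through global hypercontractivity. Minzer and Zheng~\cite{MZ} extended that method to testers with fewer queries. Kelman, Meir and Zheng~\cite{KMZ} analyze a different tester by induction, using the soundness of the flat tester as an input.

\subsection{Lifted affine invariant linear codes}
A linear code $\mathcal{B}\subseteq\{g\colon\F^t\to\F\}$ is \emph{affine invariant} if $g\circ T\in\mathcal{B}$ for every $g\in\mathcal{B}$ and every affine map $T\colon\F^t\to\F^t$, invertible or not. Its lift ${\sf Lift}_n(\mathcal{B})$ is the set of functions on $\F^n$ whose restrictions to all $t$-flats lie in $\mathcal{B}$~\cite{GKS}. Write $\eps_t(f)$ for the fraction of $t$-flats $A$ with $f|_A\notin\mathcal{B}$, and $\Delta$ for relative Hamming distance. Optimal testing of lifted codes was established in~\cite{HRZS}, and with polynomial dependence on $q$ in~\cite[Theorem~1.4]{KM}. Our proof gives this result too.

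\begin{thm}\label{thm:lifted}
Let $\mathcal{B}\subseteq\{g\colon\F^t\to\F\}$ be an affine invariant linear code and let $n\geq t\geq 1$. Every $f\colon\F^n\to\F$ satisfies
\[
\eps_t(f)\geq\min\left(\frac{1}{96q^2},\ \frac{q^t\Delta(f,{\sf Lift}_n(\mathcal{B}))}{4}\right).
\]
\end{thm}

\subsection{Our techniques}
Let $k=t+1$. We describe a test by an affine map $T\colon\F^k\to\F^n$, and let $S$ be the set of maps for which $f\circ T$ has degree greater than $d$. Suppose that $S$ has small density $\eps$. A step of our random walk moves from $T$ to $T+vL$, where $v\in\F^n$ is a random vector and $L\colon\F^k\to\F$ is a random affine function.

Fix $T\in S$ and $v$. The syndrome of $f\circ(T+vL)$ is a non-zero polynomial of degree at most $q-1$ in $L$, so the step stays in $S$ with probability at least $1/q$. On the other hand, the second eigenvalue of the walk is $1/q$, so the average of this probability is at most $1/q+\eps$. Hence the lower bound is nearly tight for almost every pair $(T,v)$.

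The key point, Lemma~\ref{lem:single}, is that nearly tight pairs are easy to describe. For such a pair, $f\circ T$ is a codeword with one error, at some point $y$, and the same error appears in $f\circ(T+vL)$ whenever $L(y)=0$. Thus a walk that holds the location of the error fixed almost never loses the error. By the same eigenvalue bound, some $x^\star\in\F^n$ is seen as an error, of one and the same value, by almost all tests through $x^\star$. We correct it and repeat.

\paragraph{Relation to earlier proofs.}
The iterative correction, the idea of exploiting the poor expansion of $S$, and the Cayley graph with its eigenvalues are from~\cite{KM}. The lower bound of $1/q$ is the shadow lemma of~\cite{BKSSZ,HSS,HRZS}. We use it in the form for affine maps given in~\cite{MZ}, and claim no novelty for it or for its proof by a degree bound. Applying a spectral gap to the tests through one point is standard in agreement testing; see for example~\cite{DK,KP}.

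What is new is Lemma~\ref{lem:single}, together with the observation that it applies to almost every pair. In~\cite{KM} the shadow lemma is averaged into a bound on the expansion of $S$, and the point $x^\star$ is recovered from a structure theorem for poorly expanding sets. That route needs a fourth moment computation, three pseudo-randomness properties of $S$, and a further bootstrapping argument to find the correct value at $x^\star$. None of these is needed here, and neither is the analysis of canonical monomials.

\section{Preliminaries}\label{sec:prelim}
For $m\geq t$, let $\C_m$ be the set of functions $\F^m\to\F$ of degree at most $d$, and abbreviate $\eps_m(f)=\eps_{m,d}(f)$. We write $1_y$ for the indicator of a point $y$. The proof uses only three properties of these codes.
\begin{enumerate}
\item[(P1)] Each $\C_m$ is a linear space. If $g\in\C_m$ and $T\colon\F^{m'}\to\F^m$ is affine, with $m'\geq t$, then $g\circ T\in\C_{m'}$.
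\item[(P2)] If all restrictions of $g\colon\F^m\to\F$ to $t$-flats lie in $\C_t$, then $g\in\C_m$.
\item[(P3)] No function $1_y$ lies in $\C_t$.
\end{enumerate}
The first is clear and the second is Theorem~\ref{thm:KR}. The third holds because $1_y$ has degree $t(q-1)\geq d+1$.

The \emph{syndrome} of $g\colon\F^m\to\F$ is its class $[g]$ in the quotient of the space of all functions by $\C_m$. Thus $[g]=0$ if and only if $g\in\C_m$.

\subsection{Polynomials of degree less than $q$}
The first item below is the Schwartz-Zippel bound. For scalar polynomials, the second reflects known facts about the lightest Reed-Muller codewords~\cite{DGM,Leducq}. We need vector values, and give a direct proof.

\begin{lemma}\label{lem:poly}
Let $V$ be a vector space over $\F$, and let $\Psi\colon\F^m\to V$ be a non-zero polynomial of total degree at most $q-1$ with coefficients in $V$. Let $\rho$ be the fraction of points at which $\Psi\neq0$.
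\begin{enumerate}
\item We have $\rho\geq\frac1q$.
\item If $\rho<\frac{4}{3q}$, then $\Psi=\sigma\cdot1_W$ for some non-zero $\sigma\in V$ and some affine hyperplane $W\subseteq\F^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e$ be the degree of $\Psi$. If $e=0$ then $\rho=1$, so assume $e\geq1$. As $e<q$, the homogeneous part of degree $e$ is non-zero at some vector. Taking this vector as the last element of a basis, we may write
\[
\Psi(u,z)=-\sigma z^e+\alpha(u)z^{e-1}+(\text{lower powers of }z),\qquad u\in\F^{m-1},\ z\in\F,
\]
where $\sigma\neq0$ and $\alpha$ is affine. Let $r(u)$ be the number of $z$ with $\Psi(u,z)\neq0$. Then $r(u)\geq q-e\geq1$ and $\rho=\E_u[r(u)]/q$, which gives the first item.

Suppose that $\rho<\frac{4}{3q}$, which forces $e=q-1$. Fix a linear functional $\phi$ on $V$ with $\phi(\sigma)=1$, let $s=\sum_{a\in\F}a$, and define the affine function $\zeta(u)=s-\phi(\alpha(u))$. Let $W$ be the hyperplane $z=\zeta(u)$. If $r(u)=1$ and $b$ is the one value with $\Psi(u,b)\neq0$, then
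\[
\Psi(u,z)=-\sigma\prod_{a\neq b}(z-a)=\sigma\cdot1_{z=b}.
\]
Comparing coefficients of $z^{q-2}$ gives $\alpha(u)=(s-b)\sigma$, so $b=\zeta(u)$. Hence $\Psi-\sigma1_W$ vanishes on the line $\{u\}\times\F$. If $r(u)\geq2$, it has at most $r(u)+1\leq3(r(u)-1)$ non-zero values on this line. The fraction of points where $\Psi-\sigma1_W\neq0$ is therefore at most
\[
\frac3q\E_u[r(u)-1]=3\rho-\frac3q<\frac1q.
\]
Since $1_W=1-(z-\zeta(u))^{q-1}$ has degree $q-1$, the first item implies that $\Psi-\sigma1_W=0$.
\end{proof}

\subsection{Relating different testers}
For $m\geq t$, let $\mathcal{L}_m$ be the $(m+1)$-dimensional space of affine functions $L\colon\F^m\to\F$. Given $F\colon\F^m\times\F\to\F$, denote the syndrome of $F$ on the graph of $L$ by
\[
\Psi_F(L)=\big[y\mapsto F(y,L(y))\big]=\sum_{y\in\F^m}F(y,L(y))\,[1_y].
\]
For each $y$, the function $F(y,\cdot)$ is a polynomial of degree at most $q-1$, and $L(y)$ is linear in $L$. So $\Psi_F$ is a polynomial of degree at most $q-1$ on $\mathcal{L}_m$, whatever $F$ is.

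\begin{lemma}\label{lem:relate}
If $n\geq t+1$ and $f\colon\F^n\to\F$, then $\eps_{t+1}(f)\leq2q\,\eps_t(f)$.
\end{lemma}
\begin{proof}
Let $A$ be a rejecting $(t+1)$-flat. By (P2) it contains a rejecting $t$-flat, and we choose coordinates $(y,z)$ on $A$ in which that flat is $z=0$. For $F=f|_A$ we have $\Psi_F(0)\neq0$, so by Lemma~\ref{lem:poly} at least $q^t$ of the $q^{t+1}$ flats $z=L(y)$ reject. The total number of $t$-flats in $A$ is $q\frac{q^{t+1}-1}{q-1}<2q^{t+1}$, so at least a $\frac1{2q}$ fraction of them reject. The lemma follows, since a random $t$-flat of a random $(t+1)$-flat is uniformly distributed.
\end{proof}

\subsection{Recognizing a single error}
From now on $k=t+1$ and $\mathcal{L}=\mathcal{L}_k$. The extra dimension lets a syndrome identify an error.

\begin{claim}\label{claim:distinct}
The syndromes $c[1_y]$, for $y\in\F^k$ and $c\in\F\setminus\{0\}$, are non-zero and pairwise distinct.
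\end{claim}
\begin{proof}
Otherwise some $g\in\C_k$ has a support of size $1$ or $2$. Restricting $g$ to a hyperplane that contains exactly one point of the support contradicts (P3).
\end{proof}

Say that a syndrome $\sigma$ is \emph{carried by} a set $H\subseteq\F^k$ if $\sigma=[g]$ for some $g$ that vanishes outside $H$.

\begin{claim}\label{claim:carried}
Let $L_1,\ldots,L_k\in\mathcal{L}$ vanish at a point $y^\star$ and have linearly independent linear parts. If $\sigma$ is carried by each of the hyperplanes $\{L_i=0\}$, then $\sigma$ is a multiple of $[1_{y^\star}]$.
\end{claim}
\begin{proof}
After an affine change of coordinates, $y^\star=0$ and $L_i(y)=y_i$. Define linear operators $P_i$ by
\[
P_ig(y)=\sum_{a\in\F}g(y_1,\ldots,a,\ldots,y_k)-\sum_{a\in\F}g(y_1,\ldots,ay_i,\ldots,y_k),
\]
where the substitutions are in the $i$th coordinate. By (P1), $P_i$ maps $\C_k$ into itself, so it acts on syndromes. If $y_i\neq0$ the two sums cancel, and if $y_i=0$ the second sum has $q$ equal terms and vanishes. In other words, $P_i$ sums $g$ along each line in direction $i$ and places the result on $\{y_i=0\}$. In particular it fixes every function that vanishes outside this hyperplane, so $P_i\sigma=\sigma$. Writing $\sigma=[g]$, we get
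\[
\sigma=[P_1\cdots P_kg]=\Big(\sum_yg(y)\Big)[1_0].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:single}
Let $F\colon\F^k\times\F\to\F$ satisfy $\Psi_F(0)\neq0$ and $\Pr_{L\in\mathcal{L}}[\Psi_F(L)\neq0]<\frac4{3q}$. Then there are $y^\star\in\F^k$ and $c\neq0$ such that $\Psi_F(L)=c[1_{y^\star}]$ for every $L\in\mathcal{L}$ with $L(y^\star)=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:poly}, $\Psi_F=\sigma1_W$ for some $\sigma\neq0$ and some hyperplane $W\subseteq\mathcal{L}$. As $\Psi_F(0)\neq0$, the hyperplane $W$ is a linear subspace, of dimension $k$.

Let $G(y)=\sum_{z\in\F}F(y,z)$. For any $L\in\mathcal{L}$, the sum $\sum_{a\in\F}F(y,aL(y))$ equals $G(y)$ if $L(y)\neq0$, and equals $0$ otherwise. Taking syndromes,
\[
[G\cdot1_{L\neq0}]=\sum_{a\in\F}\Psi_F(aL)=\begin{cases}\sigma&\text{if }L\notin W,\\ q\sigma=0&\text{if }L\in W.\end{cases}
\]
Subtract this from the same identity for the constant function $\mathbf{1}\in\mathcal{L}$. If exactly one of $L$ and $\mathbf 1$ lies in $W$, the result is $[G\cdot1_{L=0}]=\pm\sigma$. Thus,
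\begin{equation}\label{eq:carried}
\text{if exactly one of $L$ and $\mathbf{1}$ lies in $W$, then $\sigma$ is carried by $\{L=0\}$.}
\end{equation}

Suppose that $\mathbf{1}\in W$. Then $W$ does not contain all linear forms. The complement of a proper subspace is a spanning set, so there are independent linear forms $\ell_1,\ldots,\ell_k\notin W$. For any point $y$, the functions $\ell_i-\ell_i(y)$ also lie outside $W$. By~\eqref{eq:carried} and Claim~\ref{claim:carried}, $\sigma$ is then a multiple of $[1_y]$ for \emph{every} $y$, contradicting Claim~\ref{claim:distinct}.

Hence $\mathbf{1}\notin W$, so for each $i$ there is a constant $y_i^\star$ such that the function $y_i-y_i^\star$ lies in $W$. These $k$ functions form a basis of $W$, and so $W=\{L: L(y^\star)=0\}$. Applying~\eqref{eq:carried} and Claim~\ref{claim:carried} to them gives $\sigma=c[1_{y^\star}]$, and $c\neq0$ because $\sigma\neq0$.
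\end{proof}

\subsection{Expansion}
For a non-empty set of matrices $Z\subseteq\F^{n\times m}$, let $\mu(Z)$ be its density and let
\[
\Phi(Z)=\Pr_{M,v,\ell}[M+v\ell^{\top}\notin Z],
\]
where $M\in Z$, $v\in\F^n$ and $\ell\in\F^m$ are uniform and independent.

\begin{lemma}\label{lem:expansion}
$\Phi(Z)\geq(1-\frac1q)(1-\mu(Z))$.
\end{lemma}
\begin{proof}
Fix a non-trivial additive character $\chi$ of $\F$. The characters of $\F^{n\times m}$ are $\chi_B(M)=\chi(\sum_{i,j}B_{ij}M_{ij})$, and
\[
\E_{v,\ell}\big[\chi_B(v\ell^\top)\big]=\E_{v,\ell}\big[\chi(v^\top B\ell)\big]=\Pr_\ell[B\ell=0]=q^{-{\sf rank}(B)}.
\]
Expanding the real-valued indicator of $Z$ in characters and using Parseval's identity, we get
\[
\mu(Z)(1-\Phi(Z))=\sum_Bq^{-{\sf rank}(B)}\big|\widehat{1_Z}(B)\big|^2\leq\mu(Z)^2+\frac{\mu(Z)-\mu(Z)^2}{q}.
\]
Divide by $\mu(Z)$ and rearrange.
\end{proof}

\section{Testing Reed-Muller codes: proof of Theorem~\ref{thm:main}}\label{sec:main}
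Recall that $k=t+1$. Fix $n\geq k$ and a function $f\colon\F^n\to\F$ with $\eps=\eps_k(f)>0$. We identify affine maps $T\colon\F^k\to\F^n$ with $n\times(k+1)$ matrices, and set
\[
S=\{T:[f\circ T]\neq0\}.
\]
This set is non-empty, and $\mu(S)\leq\eps$. Indeed, choose $T$ uniformly, and then a uniform $k$-flat $A$ containing its image. By symmetry $A$ is a uniform $k$-flat, and by (P1) it rejects $f$ whenever $T\in S$.

\subsection{Step 1: almost all pairs are tight}
For $T\in S$ and $v\in\F^n$, define
\[
\rho(T,v)=\Pr_{L\in\mathcal{L}}[T+vL\in S],
\]
where $T+vL$ is the map $y\mapsto T(y)+L(y)v$. Call the pair $(T,v)$ \emph{tight} if $\rho(T,v)<\frac4{3q}$. The function $F(y,z)=f(T(y)+zv)$ satisfies
\begin{equation}\label{eq:psi}
\Psi_F(L)=[f\circ(T+vL)]\qquad\text{and}\qquad\Psi_F(0)\neq0.
\end{equation}
This holds for every $T\in S$ and every $v$, whether or not $(y,z)\mapsto T(y)+zv$ is injective.

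\begin{claim}\label{claim:tight}
For uniform $T\in S$ and $v\in\F^n$, the pair $(T,v)$ fails to be tight with probability at most $(1-\frac1q)\cdot3q\eps$.
\end{claim}
\begin{proof}
By~\eqref{eq:psi} and Lemma~\ref{lem:poly}, the random variable $\rho(T,v)-\frac1q$ is non-negative. By Lemma~\ref{lem:expansion}, its expectation is
\[
1-\Phi(S)-\frac1q\leq\Big(1-\frac1q\Big)\mu(S)\leq\Big(1-\frac1q\Big)\eps.
\]
It is at least $\frac1{3q}$ on every pair that is not tight, so Markov's inequality gives the claim.
\end{proof}

\subsection{Step 2: finding an error and its value}
For $y\in\F^k$, $x\in\F^n$ and $c\in\F\setminus\{0\}$, define the \emph{cell}
\[
S_{y,x,c}=\{T: T(y)=x,\ [f\circ T]=c[1_y]\}.
\]
By Claim~\ref{claim:distinct}, the cells are disjoint subsets of $S$. The maps with $T(y)=x$ are exactly the maps $T(w)=x+M(w-y)$ with $M\in\F^{n\times k}$. We thereby regard each cell as a set of $n\times k$ matrices, and measure its density and expansion in $\F^{n\times k}$.

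\begin{proposition}\label{prop:find}
Some cell has density at least $1-3q\eps$.
\end{proposition}
\begin{proof}
Let $(T,v)$ be tight. By~\eqref{eq:psi} and Lemma~\ref{lem:single}, there are $y$ and $c\neq0$ such that $[f\circ(T+vL)]=c[1_y]$ whenever $L(y)=0$. All these maps $T+vL$, including $T$ itself, send $y$ to $x=T(y)$, so they all lie in $S_{y,x,c}$. The functions vanishing at $y$ are $L(w)=\ell^\top(w-y)$ for $\ell\in\F^k$. Thus, if $M$ is the matrix of $T$ in this cell, then $M+v\ell^\top$ lies in the same cell for every $\ell$.

Let $\beta$ be the largest density of a cell, and choose $T\in S$ and $v\in\F^n$ uniformly. If $T$ lies in no cell, then $(T,v)$ is not tight. Conditioned on $T$ lying in a given cell $Z$, the previous paragraph shows that $(T,v)$ fails to be tight with probability at least $\Phi(Z)$. By Lemma~\ref{lem:expansion}, this is at least $(1-\frac1q)(1-\beta)$. Comparing with Claim~\ref{claim:tight} gives $1-\beta\leq3q\eps$.
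\end{proof}

\subsection{Fixing the error and iterating}
\begin{proposition}\label{prop:fix}
If $0<\eps_k(f)\leq\frac1{48q}$, then there is a function $f'$ that differs from $f$ at one point and satisfies
\[
\eps_k(f')\leq\eps_k(f)-\tfrac12q^{k-n}.
\]
\end{proposition}
\begin{proof}
Let $S_{y,x^\star,c}$ be the cell given by Proposition~\ref{prop:find}, and let $f'=f-c1_{x^\star}$. A uniform map $T$ with $T(y)=x^\star$ is injective with probability
\[
\prod_{i=0}^{k-1}(1-q^{i-n})\geq\prod_{j\geq1}(1-2^{-j})>\frac14.
\]
Conditioned on being injective, it therefore lies outside the cell with probability at most $12q\eps\leq\frac14$, and its image is a uniform $k$-flat through $x^\star$. For an injective $T$ in the cell,
\[
[f\circ T]=c[1_y]\neq0\qquad\text{and}\qquad[f'\circ T]=[f\circ T-c1_y]=0.
\]
So among the $k$-flats through $x^\star$, at least $\frac34$ reject $f$ and at most $\frac14$ reject $f'$. These flats make up a $q^{k-n}$ fraction of all $k$-flats, and on the others $f$ and $f'$ agree.
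\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n=t$, then either $\delta_d(f)=0$ or $\eps_t(f)=1$. We may thus assume that $n\geq k$, and also that $\eps_t(f)<\frac1{96q^2}$. By Lemma~\ref{lem:relate}, $\eps_k(f)\leq2q\eps_t(f)<\frac1{48q}$.

Apply Proposition~\ref{prop:fix} for as long as the rejection probability is positive. This probability only decreases, so it stays below $\frac1{48q}$. After at most $2q^{n-k}\eps_k(f)$ changes we reach a function that no $k$-flat rejects. Every $t$-flat lies in a $k$-flat, so this function is in $\C_n$ by (P1) and (P2). Therefore
\[
\delta_d(f)\leq2q^{-k}\eps_k(f)\leq4q^{-t}\eps_t(f).\qedhere
\]
\end{proof}

\section{Lifted affine invariant codes: proof of Theorem~\ref{thm:lifted}}
If $\mathcal{B}$ contains all functions, there is nothing to prove. Otherwise set $\C_m={\sf Lift}_m(\mathcal{B})$ for $m\geq t$. Sections~\ref{sec:prelim} and~\ref{sec:main} apply unchanged once we check (P1)--(P3).

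Linearity is clear. An affine map sends each $t$-flat into a $t$-flat. So for $g\in\C_m$, the restriction of $g\circ T$ to a $t$-flat is a member of $\mathcal{B}$ composed with an affine map of $\F^t$, and hence lies in $\mathcal{B}$. This proves (P1). Property (P2) is the definition of the lift. Finally, if $\mathcal{B}$ contained one function $1_y$, it would contain all its translates, and hence all functions. This proves (P3).\qed

\paragraph{Codes with values in a subfield.}
The variant in~\cite[Theorem~1.5]{KM} follows as well. Let $\mathbb{K}$ be a subfield of $\F$, let $\mathcal{B}\subseteq\{g\colon\F^t\to\mathbb{K}\}$ be $\mathbb{K}$-linear and affine invariant, and let $f\colon\F^n\to\mathbb{K}$. Let $\mathcal{B}'$ be the $\F$-span of $\mathcal{B}$, and fix a $\mathbb{K}$-linear map $\pi\colon\F\to\mathbb{K}$ with $\pi(1)=1$. Composition with $\pi$ maps $\mathcal{B}'$ into $\mathcal{B}$ and fixes $f$. Hence $\eps_t(f)$ is the same for the two codes, and $\Delta(f,{\sf Lift}_n(\mathcal{B}))\leq\Delta(f,{\sf Lift}_n(\mathcal{B}'))$. Theorem~\ref{thm:lifted} for $\mathcal{B}'$ thus gives the same bound for $\mathcal{B}$.

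\section{Discussion and open questions}
Our argument uses the algebraic origin of $S$ at every pair $(T,v)$. It does not recover the expansion theorem of~\cite{KM}, which concerns general sets of flats. We end with two questions.
\begin{enumerate}
\item The threshold $\frac1{96q^2}$ loses one factor of $q$ in Lemma~\ref{lem:relate} and another in Claim~\ref{claim:tight}. For Reed-Muller codes, can it be replaced by an absolute constant?
\item The sparse tester analyzed in~\cite{MZ} checks only some of the constraints on a flat, whereas Claim~\ref{claim:carried} uses the affine invariance of the local code. Does a version of Lemma~\ref{lem:single} hold for that tester?
\end{enumerate}

\end{document}
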